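# A persistent layered hierarchy in a plastic network of chaotic units: proof and exact laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formation of a layered structure is proved for the Ito–Kaneko network of circle maps with normalized Hebbian couplings, in the limit of strong nonlinearity and slow plasticity. The dynamics is deterministic, the couplings start out identical, and the coupling strength is of order one. Without input, a unit has on average at most $e-1$ units downstream of it. An input that locks two units creates a hierarchy that contains a finite fraction of the network and is continually reorganized. The distribution of units over layers is derived, and the number of layers is asymptotic to $\log N/\log\log N$. Lifetimes obey a power law with exponent $3/2$ in every layer, and stability decreases strictly with depth.

**Keywords:** Chaos, Self-organization, Globally coupled map, Hebbian plasticity, Hierarchical structure, Power law

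## 1 Introduction

The sensory cortex is arranged as a hierarchy of areas [1], and part of its wiring depends on activity. One may therefore ask whether activity alone can turn uniform connections into a hierarchy. Ito and Kaneko [2] put this question to a globally coupled map [3] with plastic couplings. In their simulations, an input organized the units into layers that were continually rebuilt. Upper layers were more stable, lifetimes followed a power law with a fitted exponent near 1.2, and larger systems had more layers.

Later studies of related models found a separation into core and periphery [4], pacemakers and layers under delayed plasticity [5, 6], and directed networks hanging from pairs, loops and trios [7]. To our knowledge, the evidence for these hierarchies is numerical, and no law for the layers has been derived.

In the present paper we prove four properties of the equations of [2], in an asymptotic regime specified in §2:

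1. A locking input produces a macroscopic layered structure that is absent without input.
2. This structure reaches a stationary state in which it keeps reorganizing.
3. All layers share the lifetime exponent $3/2$, while switching rates and cutoffs are ordered by depth.
4. The number of layers grows as $\log N/\log\log N$.

The main difficulty is that the maps have critical points and no noise, while the couplings remember the whole orbit. The closest rigorous work known to us is the central limit theorem of Blumenthal, De Simoi and Zhang [8] for the standard map with large parameter $L$, over $o(L^{1/4})$ steps. Here we need a number of steps proportional to the large parameter, together with the first correction to the mean.

We combine variation estimates of Lasota–Yorke type [9] with the recovery of expansion after a critical passage [10]. Bessel-function corrections of the kind found below go back to Rechester and White [11]. Nearest-neighbour graphs [12] and Brownian motion with two-valued drift [13] are also classical.

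## 2 Model

The phases of the $N$ units, taken modulo 1, and their couplings evolve by

$$x^i_{n+1}=x^i_n+\Omega+\frac{k}{2\pi}\sin 2\pi x^i_n+\frac{c}{2\pi}\sum_j\varepsilon^{ij}_n\sin 2\pi x^j_n+I^i, \tag{1}$$

$$\varepsilon^{ij}_{n+1}=\frac{[1+\delta\cos2\pi(x^j_n-x^i_n)]\,\varepsilon^{ij}_n}{\sum_l[1+\delta\cos2\pi(x^l_n-x^i_n)]\,\varepsilon^{il}_n}. \tag{2}$$

Initially $\varepsilon^{ii}_0=0$ and $\varepsilon^{ij}_0=1/(N-1)$ for $i\ne j$. With $g(x)=\log(1+\delta\cos2\pi x)$, Eq. (2) gives

$$\varepsilon^{ij}_n=\frac{e^{S^{ij}_n}}{\sum_{l\ne i}e^{S^{il}_n}},\qquad S^{ij}_n=S^{ji}_n=\sum_{m<n}g(x^i_m-x^j_m). \tag{3}$$

We fix $N,c,\Omega$ and take the limit

$$k\to\infty,\qquad k \bmod 2\pi\to k_*,\qquad \delta\to0,\qquad \delta\sqrt k\to\infty .$$

The parameter $\delta$ may tend to zero arbitrarily slowly. A frequency $\Omega'$ is called *nonresonant* if $\operatorname{dist}(k_*\pm2\pi\Omega',\pi\mathbb Z)>|c|$ for both signs. We assume that $\Omega$ is nonresonant and compare two cases.

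**Free case.** The inputs are fixed and every $\Omega+I^i$ is nonresonant. This includes the absence of input. All $d=N$ units are called free.

**Locked case.** Only units 1 and 2 receive an input. They are held at the phase $\frac14+\frac1{2\pi k}$ for the first $k^{3/4}$ steps, a vanishing fraction of the time scale $k$ studied below. Afterwards they obey (1) with a common constant input $I$ satisfying

$$\Omega+I+\frac{k+c}{2\pi}\equiv\frac{\beta}{2\pi k}\pmod 1,\qquad \tfrac14\le\beta\le\tfrac34 .$$

By symmetry $x^1_n=x^2_n$ for all $n$, and we give this pair the label 0. The other $d=N-2\ge2$ units are free.

The initial phases of the free units are independent and uniform. There is no other randomness.

In the locked case we also assume that the two constants

$$\mu_+=KJ_0(c)\sin2\pi\Omega,\qquad \mu_-=-K\sin(2\pi\Omega+c),\qquad\text{where } K=\tfrac{2}{\sqrt\pi}\cos\left(k_*+\tfrac\pi4\right), \tag{4}$$

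are positive. Here $J_m$ is the Bessel function. These are open conditions. They hold, together with nonresonance, when

$$k_*=\pi/2,\qquad 0<c<\pi/2,\qquad -\min(c,\pi/2-c)<2\pi\Omega<0 .$$

This range includes the coupling strength $c=1$ used in [2].

Following [2], we draw a connection from $j$ to $i$ when $\varepsilon^{ij}_n>\theta$, for any fixed $\theta\in(0,1/3)$. The input units form layer 0. A unit lies in layer $\ell$ if the shortest directed path to it from an input unit has length $\ell$.

## 3 Results

### Motion of the couplings

We first state an estimate on the chaotic dynamics, which is proved in the Appendix. Write $e(x)=e^{2\pi\mathrm ix}$ and $f_i(x)=x+\Omega_i+\frac k{2\pi}\sin2\pi x$, with each $\Omega_i$ nonresonant. For $\alpha=(a,A)$ with $2\pi|a^i|+\sum_j|A^{ij}|\le|c|$ for all $i$, put

$$F_\alpha(y)^i=f_i(y^i)+a^i+\frac1{2\pi}\sum_jA^{ij}\sin2\pi y^j,\qquad \langle\varphi\rangle_\alpha=\int_{\mathbb T^d}\varphi(F_\alpha(y))\,dy .$$

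**Proposition.** *Let $y_0$ be uniform on $\mathbb T^d$ and $y_{n+1}=F_{\alpha_n}(y_n)$. Suppose that $\alpha_n$ is a smooth function of $(y_0,\dots,y_{n-1})$ whose first and second partial derivatives are bounded by $\kappa$ for $n\le Tk$, where $\kappa\to0$ as $k\to\infty$. Let $\xi$ be a real vector function with derivatives of each order bounded uniformly in $k$, with $\int\xi=0$ and $\int\xi\xi^{\mathsf T}=\mathrm{Id}$. Then*

$$k^{-1/2}\sum_{n<kt}\big[\xi(y_{n+1})-\langle\xi\rangle_{\alpha_n}\big]$$

*converges in law on $[0,T]$ to standard Brownian motion. Moreover, if $m\in\mathbb Z^d$ has $v\ge1$ nonzero entries, then $|\langle e(m\cdot y)\rangle_\alpha|\le C|m|^Ck^{-v/2}$.*

Let $g_0$ and $\sigma^2\sim\delta^2/2$ be the mean and variance of $g$ on the circle. Set

$$X_k^{ij}(t)=\frac{S^{ij}_{\lfloor kt\rfloor}-g_0\lfloor kt\rfloor}{\sigma\sqrt k}.$$

The *parent* of a free unit $j$ is the index $l$ that maximizes $X^{jl}$; in the locked case it may be 0. Define $\mu(x)=\mu_+$ for $x<0$, $\mu(0)=0$, and $\mu(x)=-\mu_-$ for $x>0$.

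**Theorem 1.** *The process $X_k$ converges in law, uniformly on bounded time intervals, to the following process $X$. For free $i,j$ we have $X^{ij}=B^{ij}$. In the locked case,*

$$X^{0j}(t)=B^{0j}(t)+\int_0^t\mu(R^j(u))\,du,\qquad R^j=X^{0j}-\max_{l\text{ free},\,l\neq j}B^{jl}. \tag{5}$$

*The $B$'s are independent standard Brownian motions, one for each unordered pair. For each $t>0$, with probability tending to one, every free unit at step $\lfloor kt\rfloor$ receives connections from its parent only. In particular, no connection in the hierarchy skips a layer.*

*Proof.* Let $y_n$ be the vector of free phases. In the free case take $a=0$ and $A=c\varepsilon_n$. By (3), the Proposition applies with $\kappa=O(\delta)$.

In the locked case put $z_n=2\pi k(x^1_n-\frac14)$. After the holding period,

$$z_{n+1}=G(z_n)+kc\sum_{j\ge3}\varepsilon^{1j}_n\big[\sin2\pi x^j_n-\cos(z_n/k)\big], \tag{6}$$

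where $G(z)=z+\beta-k(k+c)(1-\cos(z/k))$. On $[\frac12,\frac32]$ we have $G=z+\beta-z^2/2+O(1/k)$ in $C^2$. Hence $G$ maps this interval into $[0.6,1.3]$, with $|G'|\le0.6$.

For the moment, multiply the sum in (6) by a smooth function of $k^2\sum_{j\ge3}\varepsilon_n^{1j}$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$. The last term of (6) is then $O(1/k)$, as are its first two derivatives in $(z,y,S)$. So $z_n\in[\frac12,\frac32]$ for every sequence $(y_m)$.

Let $\mathsf z_n$ and $\mathsf s_n$ be the norms of the derivatives of $z_n$ and $S_n$ with respect to a component of $y_m$. Then

$$\mathsf z_{n+1}\le\tfrac23\mathsf z_n+\tfrac Ck(1+\mathsf s_n),\qquad \mathsf s_{n+1}\le\mathsf s_n+C\delta\,1_{n=m}+\tfrac{C\delta}k\mathsf z_n .$$

By induction, $\mathsf z_n=O(1/k)$ and $\mathsf s_n=O(\delta)$ for $n\le Tk$. Second derivatives with respect to $y_m,y_{m'}$ obey the same inequalities, with $1_{n\in\{m,m'\}}+O(k^{-2})$ in place of $1_{n=m}$. The Proposition therefore applies with $\kappa=O(\delta)$ and

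$$A^{ij}=c\varepsilon^{ij}_n,\qquad 2\pi a^i=c(\varepsilon^{i1}_n+\varepsilon^{i2}_n)\cos(z_n/k).$$

Take $\xi^{ij}=[g(y^i-y^j)-g_0]/\sigma$, with $y^0=\frac14$. Replacing $x_n^1$ by $\frac14$ changes $X_k$ by $O(k^{-1/2})$. The differences $y^i-y^j$ are pairwise independent under Lebesgue measure, so the $\xi^{ij}$ are orthonormal.

For free $i,j$, every Fourier mode of $\xi^{ij}$ has two nonzero entries, so $\sqrt k\langle\xi^{ij}\rangle_\alpha\to0$. For the input, $\xi^{0j}=\sqrt2\sin2\pi y^j+O(\delta)$ in every $C^r$ norm, and

$$\langle e(y^j)\rangle_\alpha=-J_1(k)\,e(\Omega+a^j)\prod_{l\ne j}J_0(A^{jl}).$$

Since $-J_1(k)=\sqrt{2/\pi k}\,\cos(k+\frac\pi4)+O(k^{-3/2})$, we obtain

$$\sqrt k\,\langle\xi^{0j}\rangle_\alpha=K\sin2\pi(\Omega+a^j)\prod_{l\ne j}J_0(A^{jl})+o(1). \tag{7}$$

Thus $X_k$ is tight, and every limit is $B$ plus a function with bounded Lipschitz constant.

Tightness allows us to remove the factor inserted in (6). We have $S^{12}_n=n\log(1+\delta)$ and $g_0\le0$. So with probability tending to one, $S^{12}_n-S^{1j}_n\ge k^{1/4}/4$ for all free $j$ and all $k^{3/4}\le n\le Tk$. On this event the factor equals 1, and the input units receive connections only from each other.

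Next, the times at which two coordinates of a limit $X$ are tied have measure zero. Suppose that a Brownian motion $Y$ agrees with a $C$-Lipschitz function on a set $E\subset[0,T]$. Then $|Y(t+h)-Y(t)|\le Ch$ on $E\cap(E-h)$, whose measure tends to $|E|$ as $h\to0$. But the expected measure of all times satisfying this inequality is $O(\sqrt h)$. Hence $|E|=0$.

At a time without ties, (3) and $\delta\sqrt k\to\infty$ show that each free row of $\varepsilon$ concentrates on its parent. Then (7) tends to $-\mu_-$ if the parent is 0, and to $\mu_+$ otherwise. Bounded convergence gives (5).

Because $\mu$ is nonincreasing, the distance between two solutions of (5) cannot grow. The solution is therefore unique and adapted to $B$, which identifies the limit. By Girsanov's theorem its law on $[0,T]$ is equivalent to Wiener measure. A fixed $t>0$ is thus almost surely free of ties, which proves the statement on connections. ∎

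### The network without input

For a free unit $j$, let $j^*$ be the free unit $l$ that maximizes $B^{jl}(t)$. We call the map $j\mapsto j^*$ the *backbone*. By symmetry of $B^{jl}$, the maximal values increase along $j,j^*,j^{**},\dots$ until two units choose each other. So the only cycles are mutual pairs.

Let $b_m$ be the probability that this sequence contains at least $m$ distinct units. Distinct units $v_1,\dots,v_m$ follow the backbone exactly when, for each $i<m$, the edge $v_iv_{i+1}$ is the largest of the $id-i(i+1)/2$ edges meeting $\{v_1,\dots,v_i\}$. These nested events are independent. Summing over $v_2,\dots,v_m$ gives

$$b_m=\prod_{i=1}^{m-1}h_i,\qquad h_i=\frac{2(d-i)}{i(2d-i-1)}\le\frac1i . \tag{8}$$

Note that $h_i$ is decreasing, with $h_1=1$ and $h_d=0$.

In the free case the limiting network is the backbone. By exchangeability, the mean number of units downstream of a given unit equals the mean number upstream of it, which is

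$$\sum_{m\ge2}b_m\le e-1 .$$

Thus, for every $N$, no unit commands a large hierarchy on average, even if it receives a nonresonant input.

### The layered structure

From now on we consider the locked case. Write $\operatorname{Lim}$ for $\lim_{t\to\infty}\lim_{k\to\infty}$, and put

$$p=\frac{\mu_+}{\mu_++\mu_-},\qquad q=1-p,\qquad \varrho_0=p\mu_-=q\mu_+ .$$

Let $r$ be the stationary probability of $\{R^1<0<R^2\}$ for the planar diffusion

$$dR^i=\mu(R^i)\,dt+dB^i-dW,\qquad i=1,2, \tag{9}$$

where $B^1,B^2,W$ are independent Brownian motions. The number $r$ does not depend on $N$.

**Theorem 2.** *Under $\operatorname{Lim}$, the law of the connection graph at step $\lfloor kt\rfloor$ converges. We have $0<r\le pq$, and a given free unit lies in layer $\ell$ with limiting probability*

$$P_\ell=b_\ell\,q^{\ell-2}\big[r+(pq-r)h_\ell\big],\qquad 1\le\ell\le d. \tag{10}$$

*In particular $P_1=p$, and $P_\ell\to q^{\ell-2}[pq+(\ell-1)r]/\ell!$ as $N\to\infty$.*

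*Proof.* While the backbone is unchanged,

$$dR^j=\mu(R^j)\,dt+dB^{0j}-dB^{jj^*}. \tag{11}$$

For a frozen backbone, this system splits into independent blocks. There is one copy of (9) for each mutual pair, and one scalar equation for each other unit.

A diffusion with bounded drift and constant nondegenerate covariance has a continuous transition density with two-sided Gaussian bounds on bounded time intervals [14]. Also, $\sum_j\cosh(\epsilon R^j)$ is a Lyapunov function for small $\epsilon$. Harris's theorem [15] then gives a unique stationary law, approached in total variation uniformly for initial points in compact sets.

Each coordinate has stationary density $\varrho_0e^{\mu_+x}$ for $x<0$ and $\varrho_0e^{-\mu_-x}$ for $x>0$. It is therefore positive with probability $p$. Applying the transition density at time 1 shows that the joint stationary density is continuous, positive and exponentially decaying. In particular $r>0$.

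The variables $R^j(t)$ in (5) are tight uniformly in $t$. Indeed, put $Y=B^{0j}-\max_lB^{jl}$ and consider the last zero of $R^j$ before $t$. This gives

$$|R^j(t)|\le\sup_{u\le t}\big\{|Y(t)-Y(u)|-\min(\mu_+,\mu_-)(t-u)\big\}.$$

The increments of $Y$ are bounded by sums of absolute Brownian increments. By time reversal, the right side is stochastically bounded by a finite random variable independent of $t$.

For fixed $\tau$, the probability that the backbone changes during $[t-\tau,t+\tau]$ tends to zero as $t\to\infty$, since the gaps between the $B^{jl}(t)$ are of order $\sqrt t$. Let $t\to\infty$ and then $\tau\to\infty$. It follows that on any window of fixed length around $t$, the backbone and $R$ converge in total variation to the following *stationary model*: draw a backbone from independent continuous edge weights, and run the stationary version of (11).

Let $\Pi_+(s)$ and $\Pi_-(s)$ be the probabilities that a stationary coordinate stays positive, respectively negative, throughout $[0,s]$. Let $\Pi_*(s)$ be the probability that the stationary pair (9) satisfies $R^1<0<R^2$ throughout $[0,s]$. We claim that

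$$\Pi_*(s)\le\Pi_+(s)\Pi_-(s). \tag{12}$$

Start (9) at the origin. Given $W$, the two coordinates are independent. Since $\mu$ is nonincreasing, neither coordinate can decrease when a nondecreasing function is added to $-W$. Bounded functionals of Brownian motion that are increasing in this order have nonnegative covariance [16]. Apply this to the conditional probabilities, given $W$, that $R^2$ stays positive and that $R^1$ fails to stay negative during $[u,u+s]$. Letting $u\to\infty$ gives (12), and $s=0$ gives $r\le pq$.

Finally, the parent of $j$ is 0 if $R^j>0$, and is $j^*$ otherwise. So $j$ is in layer $\ell$ exactly when its backbone sequence starts with $\ell$ distinct units whose signs are $(-,\dots,-,+)$. If the sequence has more than $\ell$ distinct units, these $\ell$ coordinates are independent. If it has exactly $\ell$, the last two form a mutual pair. The probability of being in layer $\ell$ throughout $[0,s]$ is therefore

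$$\Pi_\ell(s)=b_{\ell+1}\Pi_+\Pi_-^{\ell-1}+(b_\ell-b_{\ell+1})\Pi_*\Pi_-^{\ell-2}. \tag{13}$$

For $\ell=1$ the second term is absent. Setting $s=0$ gives (10). ∎

### Stability and lifetimes

A *sojourn* is a maximal run of steps that a unit spends in one layer. Consider the sojourns of a given free unit in layer $\ell$ that begin between steps $kt$ and $k(t+1)$ and last more than $ks$ steps. Let $\mathcal N_\ell(s)$ be the $\operatorname{Lim}$ of their expected number.

**Theorem 3.** *This limit exists for all $s>0$. For $1\le\ell\le d$, as $s\to0$,*

$$\mathcal N_\ell(s)\sim\frac{P_\ell\,\nu_\ell}{\sqrt{\pi s}},\qquad \nu_\ell=\varrho_0\left[\frac{\ell-2}{q}+\frac1{r+(pq-r)h_\ell}\right]. \tag{14}$$

*The switching rates satisfy $\nu_1=\mu_-$ and $\nu_{\ell+1}\ge\nu_\ell+\mu_+$. For $\ell<d$,*

$$\lim_{s\to\infty}\ -\frac1s\log\mathcal N_\ell(s)=\frac{\mu_-^2+(\ell-1)\mu_+^2}{4}. \tag{15}$$

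The tail $s^{-1/2}$ is the integrated form of a lifetime distribution with exponent $3/2$. By (14), deeper layers switch more often per unit of time spent in them. By (15), their power law is cut off earlier.

*Proof.* We first pass to the limit $k\to\infty$, realizing the convergence $X_k\to X$ almost surely. The law of $X$ is equivalent to Wiener measure. So almost surely, at most one pair of coordinates is tied at any positive time, and both orders of that pair occur arbitrarily near the tie.

Let $O$ be the open set of times near which the unit is in layer $\ell$ at all tie-free times of $X$. We claim that near a time in $O$, the discrete layer is $\ell$ for large $k$. This is clear if there is no tie. A tie affects at most one free row. That row has at most three non-negligible entries and $\theta<1/3$, so it retains one or both competing parents. A shortest path enters that unit at most once, so the layer is again $\ell$.

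Near any time outside $O$, there are tie-free times with a different layer. Thus long discrete sojourns converge to long components of $O$.

Almost surely no component begins at $t$ or $t+1$. Nor does one have length exactly $s$: given the path up to a rational time inside it, its left endpoint is known, and the time $s$ later is almost surely not a tie. The counts therefore converge. They are bounded by $1+1/s$, so their means converge too. The total variation convergence in the proof of Theorem 2 then identifies $\mathcal N_\ell(s)$ with the corresponding rate in the stationary model.

A sojourn of length $x$ contains $[u,u+s]$ for a set of times $u$ of measure $(x-s)_+$. By stationarity,

$$\Pi_\ell(s)=\int_s^\infty\mathcal N_\ell(u)\,du . \tag{16}$$

For small $s$, the drift moves a coordinate by only $O(s)$. Starting at distance $x\sqrt s$ from zero, the coordinate hits zero by time $s$ with limiting probability $\mathbb P(\max_{[0,1]}\sqrt2B>x)$. The integral of this function over $x>0$ is $2/\sqrt\pi$. Dominated convergence gives

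$$\Pi(0)-\Pi(s)\sim2\varrho_0\sqrt{s/\pi}\qquad\text{for }\Pi=\Pi_+,\ \Pi_-,\ \Pi_* .$$

For $\Pi_*$, the corner of the quadrant contributes $O(s)$. The integrals of the stationary density $\varrho$ along the two sides add up, by the symmetry $R^1\leftrightarrow R^2$, to $\int_{\mathbb R}\varrho(0,x)\,dx=\varrho_0$.

Substitution in (13) yields

$$\Pi_\ell(0)-\Pi_\ell(s)\sim2\varrho_0\sqrt{s/\pi}\,\Big[b_\ell q^{\ell-2}+\frac{\ell-2}qP_\ell\Big].$$

Since $\mathcal N_\ell$ is monotone, the monotone density theorem [17] permits differentiation of this relation, which gives (14). The inequality for $\nu_\ell$ holds because $h_\ell$ decreases and $r\le pq$.

On the positive half-line the drift is constant. Girsanov's formula gives

$$\Pi_+(s)=\varrho_0e^{-\mu_-^2s/4}\iint e^{-\mu_-(x+x')/2}\,p^0_s(x,x')\,dx\,dx' ,$$

where $p^0_s$ is the heat kernel killed at zero. For large $s$ the integral is of order $s^{-3/2}$. The same holds for $\Pi_-$ with $\mu_+$ in place of $\mu_-$.

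By (12) and (13), $\Pi_\ell/(\Pi_+\Pi_-^{\ell-1})$ lies between $b_{\ell+1}>0$ and $b_\ell$. By (16),

$$\frac{\Pi_\ell(s)-\Pi_\ell(2s)}s\le\mathcal N_\ell(s)\le\Pi_\ell(s-1),$$

and (15) follows. ∎

### Dependence on system size

**Theorem 4.** *Under the limiting law of Theorem 2, the number of layers divided by $\log N/\log\log N$ tends to 1 in probability as $N\to\infty$.*

*Proof.* Layer $\ell$ is occupied with probability at most $db_\ell\le d/(\ell-1)!$. This gives the upper bound.

For the lower bound, take $\ell=\lfloor(1-\epsilon)\log d/\log\log d\rfloor$. Generate the backbone from independent uniform variables $U_e\in[0,1]$, each unit choosing its smallest edge. Call a sequence of $\ell+1$ distinct units *good* if it follows the backbone, all its edges have $U_e\le1/d$, and its first $\ell$ signs are $(-,\dots,-,+)$. The number $\Xi$ of good sequences satisfies

$$\mathbb E\,\Xi\ge d(d-1)\cdots(d-\ell)\,\frac{d^{-\ell}}{\ell!}\,(1-1/d)^{\ell d}\,pq^{\ell-1}=d^{\epsilon-o(1)} .$$

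Two disjoint sequences have independent signs given the backbone, and they jointly constrain at most $\ell^2$ common edges. Conditioning on their own edge values shows that their joint probability exceeds the product by a factor of at most $(1-1/d)^{-\ell^2}=1+o(1)$.

Given one good sequence, the expected number of good sequences meeting it is $O(\ell^2)$. There are $O(\ell^2)$ ways to place the shared stretch. Each further unit has at most $d$ choices, and needs a new edge whose conditional probability of $U_e\le 1/d$ is at most $1/d$.

Hence $\mathbb E\,\Xi^2\le(1+o(1))(\mathbb E\,\Xi)^2+O(\ell^2)\,\mathbb E\,\Xi$, and $\mathbb P(\Xi>0)\to1$. ∎

## 4 Discussion

We have proved that a locking input turns an initially uniform network of chaotic units into a layered one, and derived the laws of its layers.

The mechanism is visible in (7). A free unit is weakly correlated with the locked pair, so its coupling from that pair grows. Once the pair becomes its parent, the unit's phase distribution shifts by $c/2\pi$ and the correlation changes sign. The connection then weakens, and the unit falls back on its backbone partner. This alternation sustains the deeper layers. It requires the couplings to act on the units, because at $c=0$ the constants $\mu_+$ and $\mu_-$ cannot both be positive.

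The regime differs from the one simulated in [2], where $k=4.1$, $\delta=0.1$ and a single unit received the input. Our input acts on two units, begins with a short holding period, and must lie in a window of width $O(1/k)$. The results cover $Tk$ steps for arbitrarily large $T$, with $k\to\infty$ taken first. They make no claim about infinite time at fixed $k$, and they do not determine the exponent at $k=4.1$.

In [2], hierarchy was observed only for weak chaos. The theorems show that it also forms under arbitrarily strong chaos when the input locks its targets. As a model of neural organization, they show that Hebbian competition and one steady source can suffice to produce stable upper layers above more labile lower ones.

## Appendix: proof of the Proposition

We may assume $\kappa\ge k^{-1/8}$. Fix $\eta\in(0,1)$. Constants $C$ may depend on $\eta$ and $T$, but not on $k$ or on $n\le Tk$. Throughout, $k$ is large.

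Nonresonance provides $b\in(0,\frac12)$, independent of $\eta$, such that

$$|f_i'(y^i_n)|\le2b\sqrt k\quad\Longrightarrow\quad|f_i'(y^i_{n+1})|\ge bk. \tag{A1}$$

Indeed, the hypothesis gives $y_n^i=\pm\frac14+o(1)$ and $k(1-|\sin2\pi y^i_n|)\le9b^2$. So $2\pi y^i_{n+1}$ lies within $|c|+9b^2+o(1)$ of $2\pi\Omega_i\pm(k+\frac\pi2)$. For small $b$, this keeps it away from the zeros of the cosine.

**Step 1: inverse derivatives.** Regard all quantities as functions of $y_0$, on the open set where $|f_i'(y^i_m)|>\eta$ for all $i$ and all $m<n$. We show inductively that $y_n$ is a local coordinate there. Define

$$V_n^i=\frac{\partial}{\partial y_n^i},\qquad \Phi_{m,n}=\frac{\partial y_m}{\partial y_n},\qquad Q_n=\Phi_{n,n+1},\qquad D_n=\operatorname{diag}f_i'(y_n^i).$$

Since $\cos2\pi y^i=(f_i'-1)/k$, we have

$$\frac{\partial y_{n+1}}{\partial y_n}=(\mathrm{Id}+A_n/k)D_n+E_n,\qquad E_n=-\frac{A_n}k+\sum_{m<n}\partial_\alpha F\,\frac{\partial\alpha_n}{\partial y_m}\,\Phi_{m,n}.$$

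Suppose $\|E_l\|\le\sqrt\kappa$ for $l<n$. Then $Q_l=D_l^{-1}(\mathrm{Id}+O(\sqrt\kappa))$. By (A1), $\|D_{l-1}^{-1}D_l^{-1}\|\le Ck^{-1/2}$, so $\|Q_{l-1}Q_l\|\le1/16$. Hence

$$\|\Phi_{m,n}\|\le C4^{-(n-m)},\qquad\|E_n\|\le C\kappa, \tag{A2}$$

which closes the induction. It follows that $V^i_n\alpha_n=O(\kappa)$ and

$$Q_n=D_n^{-1}(\mathrm{Id}+O(\kappa)),\qquad Q_n(\mathrm{Id}+A_n/k)=(\mathrm{Id}+O(\kappa))D_n^{-1}. \tag{A3}$$

Put $w^j_n=k/f_j'(y^j_n)^2$ where $|f'_j(y_n^j)|>\eta$, and $w_n^j=0$ elsewhere. Let $w_n=\sum_jw_n^j$ and $H_n=\sum_{j}\sum_{m<n}\|V^j_n\Phi_{m,n}\|$. With $\mathbf e_j$ the $j$th basis vector, differentiation of the inverse matrix gives

$$V^j_nQ_n=-f_j''\,Q_n(\mathrm{Id}+A_n/k)\,\mathbf e_j\mathbf e_j^{\mathsf T}Q_n+O(\kappa(1+H_n)).$$

By (A3), for all $i,j,l$,

$$|Q_n^{ji}|\le C\frac{1_{i=j}+\kappa}{|f_j'|},\qquad |V^j_nQ_n^{li}|\le C(1_{i=j}+\kappa)w^j_n+C\kappa(1+H_n). \tag{A4}$$

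Differentiating $\Phi_{m,n}=Q_m\cdots Q_{n-1}$ and using (A2), we find $H_n\le C\sum_{l<n}4^{-(n-l)}(w_l+\kappa+\kappa H_l)$. Since $\kappa$ is small, induction yields

$$H_n\le C\sum_{l<n}2^{-(n-l)}(1+w_l). \tag{A5}$$

**Step 2: variation of weighted densities.** Let $\psi_0:\mathbb R\to[0,1]$ be smooth, vanish near $[-1,1]$, and equal 1 outside $[-2,2]$. Set $\psi(y)=\prod_i\psi_0(f_i'(y^i)/\eta)$. For deterministic complex vectors with $|\zeta_n|\le\kappa$, define

$$Z_0=1,\qquad Z_{n+1}=Z_n\psi(y_n)\gamma_n,\qquad \gamma_n=\exp\{\zeta_n\cdot[\xi(y_{n+1})-\langle\xi\rangle_{\alpha_n}]\},\qquad M_n=\mathbb E|Z_n| .$$

For each $i$, split $Z_n$ into a regular and a singular part:

$$Z_n^{i,r}=Z_n\,\psi_0\!\left(\frac{f_i'(y^i_{n-1})}{b\sqrt k}\right),\qquad Z_n^{i,s}=Z_n-Z_n^{i,r},$$

with $Z_0^{i,r}=1$. By (A1), $Z_n^{i,s}$ vanishes where $|f_i'(y^i_n)|<bk$.

Write $\mathcal D^i_nZ=\operatorname{div}(ZV^i_n)$, so that $\mathbb E[Z\,V^i_nu]=-\mathbb E[u\,\mathcal D^i_nZ]$. We claim that, for a suitable constant $C_1$,

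$$\mathbb E|\mathcal D^i_nZ^{i,r}_n|\le\sqrt\kappa\,M_n,\qquad\mathbb E|\mathcal D^i_nZ^{i,s}_n|\le C_1M_n. \tag{A6}$$

This is trivial at $n=0$. Assume it up to time $n$. In the rest of this step, $C$ does not depend on $C_1$.

Since $|\mathcal D^i_n|Z||\le|\mathcal D^i_nZ|$, the density of $y_n^i$ under $|Z_n^{i,r}|\,dy_0$ has total variation at most $\sqrt\kappa M_n$. Thus its density under $|Z_n|\,dy_0$ is at most $2M_n$ on $\{|f_i'|<bk\}$. On this set $|f_i''|$ is of order $k$. Integration gives

$$\mathbb E[|Z_n|(1-\psi(y_n))]\le\frac{4d\eta}kM_n,\qquad \mathbb E|Z^{i,s}_{n+1}|\le\frac{CM_n}{\sqrt k}, \tag{A7}$$

$$\mathbb E\big[|Z_n|\,w^i_n\,1_{|f_i'|\ge u}\big]\le CM_n/u\qquad(\eta\le u\le bk). \tag{A8}$$

In particular $M_{n+1}=(1+O(\kappa))M_n$. Together with (A5), and (A8) at earlier times, this gives $\mathbb E[|Z_n|H_n]\le CM_n$.

Each of the two parts of $Z_{n+1}$ has the form $Z_n\omega(y_n)\gamma_n$, with $0\le\omega\le1$ and $|\partial_j\omega|\le Ck/|f_j'|$. Since $V^i_{n+1}=\sum_jQ_n^{ji}V_n^j$,

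$$\mathcal D^i_{n+1}(Z_n\omega\gamma_n)=\gamma_n\sum_j\big[\omega Q_n^{ji}\,\mathcal D^j_nZ_n+Z_nV^j_n(\omega Q_n^{ji})\big]+Z_n\omega\,V^i_{n+1}\gamma_n .$$

This vanishes outside the support of $\omega$. On the support, (A4) bounds it by

$$C\Big(\frac{|\mathcal D^i_nZ_n|}{|f_i'|}+|Z_n|w^i_n\Big)+C\kappa\Big(\sum_j|\mathcal D_n^jZ_n|+|Z_n|(1+w_n+H_n)\Big).$$

The second term has expectation at most $C\kappa(1+C_1)M_n$. For the first term we treat the two parts separately.

- For the regular part, $|f_i'|\ge b\sqrt k$. By (A6) and (A8), the first term contributes at most $C(1+C_1)k^{-1/2}M_n$.
- For the singular part, $\eta\le|f_i'|\le2b\sqrt k$, where $Z_n=Z_n^{i,r}$. The first term contributes at most $CM_n$.

Choosing first $C_1$ and then $k$ large proves (A6) at time $n+1$.

**Step 3: one-step averages.** For smooth $\varphi$, we claim that

$$\big|\mathbb E[Z_n(\varphi(y_{n+1})-\langle\varphi\rangle_{\alpha_n})]\big|\le C\sqrt{\kappa/k}\;M_n,\qquad\Big|\langle\varphi\rangle_\alpha-\int\varphi\Big|\le Ck^{-1/2}. \tag{A9}$$

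By Fourier expansion it suffices to treat $\varphi=e(m\cdot y)$ with $m\ne0$, allowing constants polynomial in $|m|$. In this case $\varphi\circ F_\alpha=\prod_j\varphi_j$, where

$$\varphi_j(y^j,\alpha)=e\big(m_jf_j(y^j)+m_ja^j\big)\exp\big(\mathrm i(A^{\mathsf T}m)_j\sin2\pi y^j\big).$$

Let $\bar\varphi_j(\alpha)$ be the mean of $\varphi_j$ in $y^j$, and let $\Psi_j=\int_0^{y^j}(\varphi_j-\bar\varphi_j)$, which is periodic. The functions $\bar\varphi_j$, $\Psi_j$ and their first $\alpha$-derivatives are $O(1)$.

If $m_j\ne0$, they are $O(k^{-1/2})$. To see this, divide the circle into four arcs, on each of which $|f_j'|$ or $|f_j''|$ is of order $k$. Van der Corput's lemma [18] gives $\int_Je(m_jf_j)=O(k^{-1/2})$ uniformly over intervals $J$, and integration by parts inserts the smooth amplitude. This proves the second bound in (A9) and the last assertion of the Proposition.

Now replace the factors $\varphi_j$ by $\bar\varphi_j$ one at a time, starting with an index for which $m_j\ne0$. Each error has the form $\mathbb E[Z_n\phi\,(\varphi_j-\bar\varphi_j)]$, where $\phi$ is the product of the other factors. At the first replacement, $\phi=O(1)$ and $V_n^j\phi=O(\kappa)$. At later replacements both bounds gain a factor $k^{-1/2}$.

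On $Z_n^{j,r}$, write $\varphi_j-\bar\varphi_j=V^j_n\Psi_j-\partial_\alpha\Psi_j\cdot V^j_n\alpha_n$ and integrate by parts. Either $\Psi_j$ or $\phi$ supplies a factor $k^{-1/2}$, so (A6) gives $O(\sqrt{\kappa/k})M_n$.

On $Z_n^{j,s}$, the mass bound in (A7) gives $O(1/k)M_n$ for every term except the one containing $\varphi_j$ at the first replacement. For that term, use

$$e(m_jf_j)=\frac{V^j_ne(m_jf_j)}{2\pi\mathrm im_jf_j'}$$

and integrate by parts. Since $|f_j'|\ge bk$ on the support, (A6) again gives $O(1/k)M_n$. This proves (A9).

**Step 4: the Brownian limit.** Expanding $\gamma_n$ to second order and using (A9), we get

$$\mathbb E[Z_n\gamma_n]=\big(1+\tfrac12\zeta_n\cdot\zeta_n\big)\mathbb EZ_n+O\big(|\zeta_n|\sqrt{\kappa/k}+|\zeta_n|^2k^{-1/2}+|\zeta_n|^3\big)M_n. \tag{A10}$$

Let $\chi=\prod_{n<Tk}\psi(y_n)$. By (A7) with $\zeta=0$, we have $\mathbb E(1-\chi)\le4d\eta T+o(1)$.

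Take $\zeta_n=\mathrm i\lambda(n/k)/\sqrt k$ for a real step function $\lambda$. Then $M_n\le1$, and (A7) and (A10) give

$$\Big|\mathbb EZ_{n+1}-\Big(1-\frac{|\lambda(n/k)|^2}{2k}\Big)\mathbb EZ_n\Big|\le\frac{4d\eta+o(1)}k .$$

Thus the characteristic functional of the process differs from $\exp(-\frac12\int_0^T|\lambda|^2)$ by at most $8d\eta T+o(1)$. Since $\eta$ is arbitrary, the finite-dimensional distributions converge.

For tightness, let $\Delta$ be one coordinate of the centred sum over $L$ consecutive steps, with $k^{1/4}\le L\le Tk$. Take that coordinate of $\zeta_n$ equal to $\pm L^{-1/2}$ during these steps, and all other entries zero. Then $\mathbb EZ_n=M_n$, and (A10) yields $\mathbb E[\chi\cosh(\Delta/\sqrt L)]\le C$. Hence $\mathbb E[\chi\Delta^4]\le CL^2$.

Kolmogorov's criterion gives tightness, under the measure $\chi\,dy_0$, of the process interpolated on a grid of $\lceil k^{1/4}\rceil$ steps. Interpolation changes the rescaled process by $O(k^{-1/4})$. Finally, $\chi\,dy_0$ differs from Lebesgue measure by mass at most $4d\eta T+o(1)$, which is arbitrarily small. This proves tightness and completes the proof. ∎
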